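# The Kochen–Specker theorem for integer matrices from one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zvi, Ma and Reyes proved that the idempotents of $M_n(\mathbb Z)$, and hence of $M_n(R)$ for every ring $R$, have no Kochen–Specker coloring when $n\ge 3$. Their proof is a case analysis on 28 explicit matrices. We give a half-page proof for all $R$ and all $n\geq 3$ at once, with no configuration of matrices, no case analysis and no induction. It rests on the fact that an elementary matrix is the commutator of two others. We also derive, from scratch, the resulting obstructions to noncommutative spectrum functors.

## 1. Introduction

Rings are associative and unital, and subrings and homomorphisms are unital. Idempotents $e,e'$ are *orthogonal* if $ee'=e'e=0$. A *partition of unity* in a ring $A$ is a finite list of pairwise orthogonal idempotents with sum $1$.

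A *Kochen–Specker coloring* of $A$ is a function $v$ from the idempotents of $A$ to $\{0,1\}$ such that
$$v(e_1)+\dots+v(e_m)=1\quad\text{for every partition of unity } e_1,\dots,e_m .$$
The definition in [BMR] also asks that any orthogonal list have at most one member of color $1$. This is automatic, since one can append $1-\sum e_i$ to the list.

**Theorem 1** (Ben-Zvi, Ma, Reyes [BMR, Theorem 3.10 and Corollary 3.11]). *For every ring $R$ and every $n\ge3$, the ring $M_n(R)$ has no Kochen–Specker coloring. In particular, $M_3(\mathbb Z)$ has none.*

### Previous work

For $R=\mathbb R$ or $\mathbb C$, the statement follows from the theorem of Kochen and Specker [KS] on self-adjoint projections. Reyes [R1] used this to show that every functor extending the prime spectrum to noncommutative rings is empty on $M_n(\mathbb C)$ for $n\ge3$. Van den Berg and Heunen [BH] extended his result to locales and toposes.

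The classical arguments do not work over $\mathbb Z$, because the symmetric idempotents of $M_3(\mathbb Z)$ can be colored [BMR]. The proof of Theorem 1 in [BMR] is motivated by a counting argument of Chirvasitu over $\mathbb F_p$ for $p\equiv2\pmod 3$. It has four parts:

1. Lift the 28 rank-one idempotents of $M_3(\mathbb F_2)$ to explicit integer idempotents.
2. Tabulate 20 orthogonal triples and 16 further orthogonal pairs among the lifts.
3. Exclude all colorings by a nested case analysis and a symmetry argument.
4. Pass to larger $n$ by induction, and to general $R$ by functoriality.

This is the simplest proof I know of in the literature, and it is the source cited in the survey [R2]. The later work of Cortez, Morales and Reyes [CMR] treats symmetric matrices over $\mathbb Z[1/N]$. It also uses explicit configurations, one of them checked by computer.

### What is new

The contribution of this paper is the proof of Theorem 1 in Section 2. We show that the colors of the successive conjugates of a diagonal matrix unit by an elementary matrix form an arithmetic progression. A progression in $\{0,1\}$ is constant. It follows that all diagonal matrix units have the same color, which is impossible. The only input is the multiplication rule for matrix units.

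Like the original proof, ours uses non-symmetric idempotents, so it does not reprove the Hilbert space theorem of [KS].

Section 3 deduces the applications in [BMR] to spectrum functors. Section 4 records two by-products of the method and is not needed for anything else.

## 2. Proof of Theorem 1

Let $E_{ij}$ be the matrix units of $M_n(R)$, and let $G$ be its group of invertible elements. For $i\ne j$ put $x_{ij}=1+E_{ij}$, which has inverse $1-E_{ij}$. The rule $E_{ij}E_{kl}=\delta_{jk}E_{il}$ gives three standard facts, for distinct $i,j,k$.

* **(a)** $x_{ij}$ commutes with $E_{kk}$, with $x_{ik}$ and with $x_{kj}$.
* **(b)** $x_{ij}=x_{ik}\,x_{kj}\,x_{ik}^{-1}\,x_{kj}^{-1}$. Indeed, $x_{ij}x_{kj}x_{ik}$ and $x_{ik}x_{kj}$ both equal $1+E_{ik}+E_{kj}+E_{ij}$.
* **(c)** Conjugation by $w_{ij}=x_{ij}\,x_{ji}^{-1}\,x_{ij}$ interchanges $E_{ii}$ and $E_{jj}$. Indeed, $w_{ij}$ is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the coordinates $i,j$ and the identity in the others.

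Call $h\in G$ a *period* of a function $\varphi$ on $G$ if $\varphi(gh)=\varphi(g)$ for all $g\in G$. The periods of $\varphi$ form a subgroup of $G$.

Suppose that $v$ is a Kochen–Specker coloring, and set
$$f_i(g)=v(gE_{ii}g^{-1})\qquad(g\in G).$$
The idempotents $gE_{ii}g^{-1}$ form a partition of unity, so
$$f_1+\dots+f_n=1. \tag{1}$$

**Step 1: one difference, written in two ways.** Fix $i\ne j$. By (a), $x_{ij}$ is a period of $f_k$ for every $k\neq i,j$. By (1), it is therefore a period of $f_i+f_j$. So we can define
$$d_{ij}(g)\;=\;f_i(gx_{ij})-f_i(g)\;=\;f_j(g)-f_j(gx_{ij}). \tag{2}$$

**Step 2: the commutator.** Since $n\ge3$, there is an index $k\ne i,j$. The matrix $x_{kj}$ is a period of $f_i$ and commutes with $x_{ij}$. By the first formula in (2), it is a period of $d_{ij}$. The matrix $x_{ik}$ is a period of $f_j$ and commutes with $x_{ij}$. By the second formula, it too is a period of $d_{ij}$. Hence, by (b), $x_{ij}$ is a period of $d_{ij}$.

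**Step 3: the contradiction.** We now have
$$f_i(gx_{ij}^2)-f_i(g)=d_{ij}(gx_{ij})+d_{ij}(g)=2\,d_{ij}(g).$$
The left side lies in $\{-1,0,1\}$ and the right side is even, so $d_{ij}=0$. Thus every $x_{ij}$ is a period of all of $f_1,\dots,f_n$, and so is every $w_{ij}$. By (c),
$$v(E_{jj})=f_i(w_{ij})=f_i(1)=v(E_{ii})\qquad\text{for all } i\neq j.$$
Evaluating (1) at $g=1$ gives $n\,v(E_{11})=1$, which is impossible. $\qquad\blacksquare$

## 3. The obstruction to spectrum functors

A *prime partial ideal* of a ring $A$ is a subset that meets every commutative subring $C\subseteq A$ in a prime ideal of $C$. A *morphism of partial rings* from $A$ to a commutative ring is a map that restricts to a homomorphism on every commutative subring. The *localic spectrum* of a commutative ring is the locale whose frame of opens is the lattice of radical ideals. A locale is *trivial* if $0=1$ in its frame.

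The following consequences of Theorem 1 are due to [BMR]. The passage from functors to colorings follows [R1].

**Corollary 2.** *Let $A=M_n(R)$, where $R$ is any ring and $n\ge3$.*

1. *$A$ has no prime partial ideal.*
2. *There is no morphism of partial rings from $A$ to a nonzero commutative ring. The colimit, in commutative rings, of the commutative subrings of $A$ is zero.*
3. *Let $F$ be a contravariant functor from rings to sets or to topological spaces whose restriction to commutative rings is isomorphic to $\operatorname{Spec}$. Then $F(A)=\varnothing$.*
4. *Let $F$ be a contravariant functor from rings to locales whose restriction to commutative rings is isomorphic to the localic spectrum. Then $F(A)$ is trivial.*

*Proof.* Write $\langle a\rangle$ for the commutative subring generated by $a\in A$. Note that every partition of unity lies in a commutative subring.

(1) A prime ideal of a commutative ring omits exactly one member of each partition of unity. It omits at least one because their sum is $1$, and at most one because their pairwise products are $0$. So if $\mathfrak p$ were a prime partial ideal, giving color $1$ to exactly the idempotents outside $\mathfrak p$ would contradict Theorem 1.

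(2) A nonzero commutative ring has a prime ideal. Its preimage under a morphism of partial rings would be a prime partial ideal of $A$. If $\lambda_C\colon C\to L$ are the maps to the colimit, then $a\mapsto\lambda_{\langle a\rangle}(a)$ restricts to $\lambda_C$ on each $C$. It is therefore a morphism of partial rings, so $L=0$.

(3) Suppose $z\in F(A)$. For each commutative subring $C$, let $\mathfrak p_C$ be the image of $z$ under $F(A)\to F(C)\cong\operatorname{Spec}C$. By naturality, $\mathfrak p_{C'}=\mathfrak p_C\cap C'$ whenever $C'\subseteq C$. Hence $\{a\in A: a\in\mathfrak p_{\langle a\rangle}\}$ meets each $C$ in $\mathfrak p_C$. This contradicts part 1.

(4) Let $\Omega$ be the frame of opens of $F(A)$. Given an idempotent $e$, choose a commutative subring $C$ containing it. Let $U(e)\in\Omega$ be the pullback of the open $\sqrt{eC}$ along $F(A)\to F(C)$. Naturality for the inclusion $\langle e\rangle\subseteq C$ shows that $U(e)$ does not depend on $C$.

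For a partition of unity $e_1,\dots,e_m$ in $C$, the opens $\sqrt{e_iC}$ have pairwise meets $0$ and join $1$ in the frame of radical ideals. The same then holds for the $U(e_i)$. In particular, each $U(e)$ has complement $U(1-e)$, so it lies in the Boolean algebra $B$ of complemented elements of $\Omega$. If $0\ne1$ in $\Omega$, there is a Boolean homomorphism $\chi\colon B\to\{0,1\}$. Then $\chi\circ U$ is a Kochen–Specker coloring, contradicting Theorem 1. $\qquad\blacksquare$

The variants in [BMR] for ringed spaces, ringed locales and (ringed) toposes follow from parts 3 and 4. One passes to the underlying space, the underlying locale, or the locale of subterminal objects.

## 4. Two by-products

Let $\Gamma$ be an abelian group. A *$\Gamma$-valued measure* on a ring is a function $\mu$ from its idempotents to $\Gamma$ such that $\mu(e+e')=\mu(e)+\mu(e')$ for orthogonal $e,e'$.

Let $\mu$ be a measure on $M_n(R)$ with $n\geq3$, and put $f_i(g)=\mu(gE_{ii}g^{-1})$. Steps 1 and 2 used (1) only to know that $\sum f_i$ is constant, so they apply unchanged. Let $G$ act on functions by $(h\varphi)(g)=\varphi(gh)$. Those two steps say that $x_{ij}$, $x_{ik}$ and $x_{kj}$ fix $d_{ij}$, and hence that
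$$x_{ij}^mf_i=f_i+m\,d_{ij},\qquad x_{ij}^mf_j=f_j-m\,d_{ij},\qquad x_{ij}^mf_k=f_k \tag{3}$$
for all $m\in\mathbb Z$ and distinct $i,j,k$.

**Proposition 3.** *Let $R$ be any ring and $n\ge3$. Every bounded real-valued measure $\mu$ on $M_n(R)$ satisfies $\mu(gE_{ii}g^{-1})=\mu(1)/n$ for all $g\in G$ and all $i$.*

*Proof.* Boundedness and (3) force $d_{ij}=0$ for all $i\ne j$. Hence $f_j=w_{ij}f_i=f_i$. The result follows from $\sum f_i=\mu(1)$. $\qquad\blacksquare$

Boundedness is needed, since the $(1,1)$ entry is an integer-valued measure on $M_n(\mathbb Z)$. Over $\mathbb Z$, all measures are linear in the entries, as we show next. This is an analogue of Gleason's theorem [G]. Analogues for idempotent matrices over fields have been studied by Mushtari (see [M]), and I make no priority claim for the results of this section.

**Proposition 4.** *For $n\ge3$, every $\Gamma$-valued measure $\mu$ on $M_n(\mathbb Z)$ extends uniquely to an additive map $M_n(\mathbb Z)\to\Gamma$.*

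*Proof.* The idempotents $E_{ii}$ and $x_{ij}E_{ii}x_{ij}^{-1}=E_{ii}-E_{ij}$ form a $\mathbb Z$-basis of $M_n(\mathbb Z)$. This gives uniqueness. After subtracting an additive map, we may assume that $\mu$ vanishes on this basis, and we must show that $\mu=0$.

Let $V$ be the additive group generated by all the functions $f_i$ and $d_{ij}$. Every member of $V$ vanishes at $g=1$. We claim that $hV\subseteq V$ for each $h=x_{pq}^{\varepsilon}$ with $\varepsilon=\pm1$. By (3), $hf_i\in V$. For $hd_{ij}$ there are four possibilities, in which $k$ denotes an index other than $i,j$.

* If $p\ne j$ and $q\ne i$, then $h$ commutes with $x_{ij}$. Either $h=x_{ij}^{\varepsilon}$, or $h$ fixes one of $f_i,f_j$. In both cases $hd_{ij}=d_{ij}$.
* If $h=x_{jk}^\varepsilon$, then $hf_i=f_i$ and $hx_{ij}h^{-1}=x_{ik}^{-\varepsilon}x_{ij}$. So $hd_{ij}=x_{ik}^{-\varepsilon}(f_i+d_{ij})-f_i=d_{ij}-\varepsilon d_{ik}$.
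* If $h=x_{ki}^\varepsilon$, then $hf_j=f_j$ and $hx_{ij}h^{-1}=x_{kj}^{\varepsilon}x_{ij}$. So $hd_{ij}=f_j-x_{kj}^{\varepsilon}(f_j-d_{ij})=d_{ij}+\varepsilon d_{kj}$.
* If $h=x_{ji}^\varepsilon$, then $hx_{ij}^{-\varepsilon}=x_{ij}^{\varepsilon}w_{ij}^{-\varepsilon}$. Applying $h$ to $\varepsilon d_{ij}=f_i-x_{ij}^{-\varepsilon}f_i$ and using (c) gives $\varepsilon\,hd_{ij}=hf_i-x_{ij}^{\varepsilon}f_j\in V$.

This proves the claim. The $x_{pq}$ generate $SL_n(\mathbb Z)$, so $f_i(g)=(gf_i)(1)=0$ for all $g\in SL_n(\mathbb Z)$.

Finally, let $e\in M_n(\mathbb Z)$ be idempotent. Choose bases of its image and kernel, changing the sign of one vector if necessary. This writes $e=g(E_{11}+\dots+E_{rr})g^{-1}$ with $g\in SL_n(\mathbb Z)$. Then $\mu(e)=f_1(g)+\dots+f_r(g)=0$. $\qquad\blacksquare$
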